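\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\ac}{\mathrm{ac}}

\title[Collapsing limits at nef classes]{Collapsing limits of Monge-Amp\`ere masses at nef classes}
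\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an arbitrary nef class on a compact K\"ahler manifold. We study the classes $\alpha+\gamma$ as the K\"ahler class $\gamma$ tends to $0$, which is the degeneration that a Monge-Amp\`ere flow meets in infinite time. We show that the normalized Monge-Amp\`ere mass of every divisorial singularity type converges.

We deduce that the solutions of the non-Archimedean Monge-Amp\`ere equation with a given divisorial measure converge to a limit determined by $\alpha$, and that the stability threshold of $\alpha+\gamma$ converges to a valuative threshold of $\alpha$. We assume no fibration, no rationality and no regularity of potentials.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. After normalization, a twisted K\"ahler-Ricci flow on $X$ which exists for all time takes the form
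$$
(\theta_t+dd^c\f_t)^n=V_t\,e^{\partial_t\f_t+\f_t}\,dV .
$$
The form $\theta_t$ lies in the class $(1-e^{-t})\alpha+e^{-t}\gamma$, of volume $V_t$. Here $\gamma$ is the initial K\"ahler class and $\alpha$ is a nef class, equal to $c_1(K_X)$ when there is no twist. Guedj, Lu and Zeriahi built a pluripotential theory for such equations, first in domains \cite{GLZ21} and then on compact varieties \cite{GLZ20}. One of its aims is to obtain canonical metrics in the limit $t\to+\infty$.

If $\alpha$ is not big, then $V_t\to0$ and there is no limiting Monge-Amp\`ere equation on $X$. The same happens for the solutions of Yau's equation in the classes $\alpha+\e\gamma$ as $\e\to0$. When $\alpha$ is pulled back by a fibration, the limit is found on the base and does not depend on $\gamma$ \cite{ST12,Tos10,EGZ18}. Tosatti asked whether such a limit exists without a fibration, both for the flow \cite[Conjecture 8.2]{Tos24} and for Ricci-flat metrics in an arbitrary nef class \cite[Question 3.2]{Tos25}. For the canonical class, numerical semiampleness has been announced in \cite{OAI26}. A general nef class, however, need not come from a fibration, even on a K3 surface \cite{FT23,FO26}, and all its positive currents may have poles \cite{DPS94}.

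\smallskip

In this article we treat, for every nef class, the part of this problem which concerns singularities. Let $\nu$ be the numerical dimension of $\alpha$. If $D$ is an effective $\R$-divisor over $X$, then $\vol(\alpha+\gamma-D)$ is the largest Monge-Amp\`ere mass of a current in $\alpha+\gamma$ with poles at least $D$. Our first result, applied to $\beta=\alpha-D$, shows that the proportion of the total mass which such currents can carry has a limit.

\begin{thmA}
Let $\alpha$ be a nef class. Let $\beta$ be a class on $X$, or on a modification of $X$, such that $C\alpha-\beta$ is pseudoeffective for some $C>0$.
\begin{enumerate}
\item The limit
$$
b(\beta)=\lim_{\gamma\to0}\frac{\vol(\beta+\gamma)}{\vol(\alpha+\gamma)}
$$
exists, where $\gamma$ tends to $0$ in any manner inside the K\"ahler cone of $X$.
\item Assume also that $\beta-c\alpha$ is pseudoeffective for some $c>0$. Then for every class $\gamma$, positive or not,
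$$
\lim_{\e\to0^+}\frac{\vol(\beta+\e\gamma)}{\e^{n-\nu}}=\binom{n}{\nu}\,b(\beta)\,w(\gamma),
$$
where $w(\gamma)\in[0,+\infty[$ depends only on $\alpha$ and $\gamma$.
\end{enumerate}
\end{thmA}

The functions $b$ and $w$ are given by explicit formulas in Section \ref{sec:collapse}. They play the roles of the volume on the base and of the volume on the fiber, although there may be neither a base nor a fiber. The asymptotics of the volume near the boundary of the big cone were studied by McCleerey \cite{McC19}. At a general pseudoeffective class nothing like Theorem A holds: the order of vanishing of the volume need not be an integer \cite{Les22}, and it may oscillate \cite{FLT23}.

\smallskip

Singularities of potentials are the subject of non-Archimedean pluripotential theory over the trivially valued field. In a K\"ahler class, the Monge-Amp\`ere equation of that theory was solved by Boucksom and Jonsson \cite{BJ22} in the projective case, and by Mesquita-Piccione and Witt Nystr\"om \cite{MW25} in general. For divisorial measures we answer the analogue of Tosatti's question, on any manifold.

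\begin{thmB}
Let $\alpha$ be a nef class and $\mu$ a divisorial probability measure. For a K\"ahler class $\gamma$, let $\f_\gamma$ be the normalized solution of the non-Archimedean equation $\MA_{\alpha+\gamma}(\f)=\mu$. As $\gamma\to0$, the functions $\f_\gamma$ converge at every divisorial valuation. The limit depends only on $\alpha$ and $\mu$.
\end{thmB}

The equation is recalled in Definition \ref{def:solution}. The main step is a uniqueness statement for the limiting variational problem, Proposition \ref{pro:unique}.

\smallskip

We next consider the stability threshold $\delta$ of \cite{FO18,BlJ20}. It governs the equations $(\theta+dd^c\f)^n=e^{-\lambda\f}dV$ with $\lambda>0$, whose solutions are the stationary points of flows of Fano type. For a divisorial valuation $v$, let $A(v)$ be its log discrepancy and set $S_0(v)=\int_0^{\infty}b(\alpha-yv)\,dy$.

\begin{thmC}
For every nef class $\alpha$,
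$$
\lim_{\gamma\to0}\delta(\alpha+\gamma)=\inf_v\frac{A(v)}{S_0(v)}\in\,]0,+\infty],
$$
where $\gamma$ runs through the K\"ahler cone and $v$ through the nontrivial divisorial valuations.
\end{thmC}

Zhang proved that $\delta$ is continuous on the big cone \cite{Zha21}, and Hattori computed the limit above when $\alpha$ comes from a fibration over a curve \cite{Hat22}. Combined with \cite{Zha24}, Theorem C shows that on a projective manifold the optimal Moser-Trudinger exponent converges at every nef divisor class (Corollary \ref{cor:MT}).

\smallskip

These results fall short of Tosatti's question itself. We do not prove that the complex potentials converge, because our arguments compare singularities and do not see bounded changes of potentials.

The proof of Theorem A applies the reverse Khovanskii-Teissier inequality \cite{Pop16,LX17} twice, in a regime where its constant is asymptotically attained. Theorem B also uses the inequality of Darvas, Di Nezza and Lu for masses of rooftop envelopes \cite{DDL21}. In Theorem C, the passage from a concave family of quasi-psh functions to a valuation follows an idea of \cite{BBJ21,DZ24}.

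\bigskip
\centerline{\it Notations and conventions}
\medskip

\subsubsection*{Models and classes}
The manifold $X$ is connected and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A \emph{model} is a composition $\pi:Y\to X$ of blow-ups with smooth centers. Any two models are dominated by a third. A \emph{class} is an element of $H^{1,1}(Y,\R)$ for some model $Y$, and we identify it with its pull-backs. A \emph{K\"ahler class} always means a K\"ahler class on $X$.

We write $\xi\le\xi'$ when $\xi'-\xi$ is pseudoeffective. We let $\cN(\xi)$ denote the set of nef classes $B$, on all models, such that $B\le\xi$. The supremum of an empty set of nonnegative numbers is $0$.

\subsubsection*{The nef class}
We fix a K\"ahler class $\omega$. Its pull-backs are big, so every class is $\le K\omega$ for some $K>0$. We also fix a nef class $\alpha$ on $X$ and set
$$
\nu=\max\{j\ ;\ \alpha^j\cdot\omega^{n-j}>0\},\qquad k=n-\nu,\qquad \kappa=\binom n\nu .
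$$

\subsubsection*{Valuations}
A nontrivial \emph{divisorial valuation} is $v=c\,\ord_E$, where $c>0$ and $E$ is a prime divisor on a model $\pi:Y\to X$. We set
$$
A(v)=c\,(1+\ord_EK_{Y/X}),\qquad \xi-yv:=\pi^*\xi-(y/c)E .
$$
For a closed positive $(1,1)$-current $T$ on $X$, the number $v(T)$ is $c$ times the generic Lelong number of $\pi^*T$ along $E$. We define $v(u)$ in the same way for a quasi-psh function $u$. If $\xi$ is a class on $X$ and $y\ge0$, positive currents in $\xi-yv$ correspond to positive currents $T\in\xi$ with $v(T)\ge y$, by Siu's decomposition. The trivial valuation, for which $v(T)=0$, is also called divisorial.

\section{Volumes and intersection numbers}\label{sec:prelim}

\subsection{The volume function}

The volume of a class $\xi$ on a model $Y$ is the supremum of $\int_YT_{\ac}^n$ over closed positive currents $T\in\xi$, where $T_{\ac}$ is the absolutely continuous part. It is nondecreasing for the order $\le$. We use the following results of Boucksom \cite{Bou02}.

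\begin{enumerate}[(V1)]
\item The volume is invariant under pull-back, continuous on each $H^{1,1}(Y,\R)$, and positive exactly on big classes. It equals $\xi^n$ when $\xi$ is nef, and $\vol^{1/n}$ is concave on the big cone.
\item (Fujita approximation.) $\vol(\xi)=\sup\{B^n\ ;\ B\in\cN(\xi)\}$.
\item If $\xi$ is big and $dV_Y$ is a smooth positive probability measure on $Y$, there is a positive current $T\in\xi$ with $T_{\ac}^n=\vol(\xi)\,dV_Y$ almost everywhere.
\item If closed positive currents $T_j$ converge weakly to $T$, then almost everywhere $T_{\ac}^n\ge\liminf_j(T_j)_{\ac}^n$.
\end{enumerate}
For a pseudoeffective class, $\vol(\xi)$ is also the maximum of the non-pluripolar masses $\int_Y\langle T^n\rangle$ of the positive currents $T\in\xi$ \cite{BEGZ10}.

\subsection{Products of nef classes}

A pseudoeffective class has nonnegative intersection with any $n-1$ nef classes. Changing one factor at a time, we see that a product of $n$ nef classes is nondecreasing in each factor for the order $\le$.

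\begin{lemma}\label{lem:fiber}
If $B$ and $\gamma$ are nef and $B\le C\alpha+\gamma$ with $C\ge0$, then
$$
\alpha^\nu\cdot B^k\le\alpha^\nu\cdot\gamma^k .
$$
\end{lemma}

\begin{proof}
We have $\alpha^\nu\cdot B^k\le\alpha^\nu\cdot(C\alpha+\gamma)^k$. Choose $K$ with $\gamma\le K\omega$. For $j>\nu$ we have $0\le\alpha^j\cdot\gamma^{n-j}\le K^{n-j}\alpha^j\cdot\omega^{n-j}=0$, so only one term of the expansion remains.
\end{proof}

The reverse Khovanskii-Teissier inequality \cite[Theorem 5.7]{LX17}, in degree $\nu$, states that any three nef classes $B,P,Q$ satisfy
\begin{equation}\label{eq:rKT}
B^n\,(P^\nu\cdot Q^k)\le\kappa\,(P^\nu\cdot B^k)\,(B^\nu\cdot Q^k).
\end{equation}

\subsection{Supermodularity}

For $\R$-divisors $D,D'$ on a model, $D\vee D'$ and $D\wedge D'$ denote the coefficientwise maximum and minimum.

\begin{lemma}\label{lem:supermod}
If $\xi$ is big and $D,D'$ are effective, then
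$$
\vol(\xi-D)+\vol(\xi-D')\le\vol(\xi-D\wedge D')+\vol(\xi-D\vee D').
$$
\end{lemma}

\begin{proof}
If one of the volumes on the left vanishes, this is the monotonicity of the volume. Assume that both are positive. Fix a smooth form $\theta\in\xi$ and write $M(u)=\int\langle(\theta+dd^cu)^n\rangle$. Choose $\theta$-psh functions $u,u'$ such that
$$
\theta+dd^cu\ge[D],\qquad M(u)=\vol(\xi-D),
$$
and likewise for $u'$ and $D'$. The current of $\max(u,u')$ dominates $[D\wedge D']$, hence $M(\max(u,u'))\le\vol(\xi-D\wedge D')$.

We are thus done if $M(u)+M(u')\le M(\max(u,u'))$. Otherwise \cite[Lemma 5.1]{DDL21} shows that the largest $\theta$-psh minorant $P$ of $\min(u,u')$ is not identically $-\infty$, and \cite[Theorem 5.4]{DDL21} gives
$$
M(u)+M(u')\le M(\max(u,u'))+M(P).
$$
The current of $P$ dominates $[D\vee D']$, so $M(P)\le\vol(\xi-D\vee D')$.
\end{proof}

\section{Collapsing of volumes}\label{sec:collapse}

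\subsection{A two-sided estimate}

\begin{defi}
For a class $\xi$ we set
$$
m(\xi)=\sup_{B\in\cN(\xi)}\frac{B^\nu\cdot\omega^k}{\alpha^\nu\cdot\omega^k},
\qquad
b(\xi)=\lim_{\eta\to0^+}m(\xi+\eta\omega).
$$
\end{defi}

Both functions are finite, nondecreasing and homogeneous of degree $\nu$. If $\xi$ is nef, the supremum defining $m(\xi)$ is attained at $B=\xi$. In particular $b(\alpha)=1$, and $m(\alpha+\gamma)\to1$ as the K\"ahler class $\gamma$ tends to $0$. We will see in Corollary \ref{cor:ratio} that $b$ is the limit appearing in Theorem A.

\begin{pro}\label{pro:sandwich}
Assume $\beta\le C\alpha$. Every nef class $\gamma$, on any model, satisfies
$$
\kappa\,b(\beta)\,(\alpha^\nu\cdot\gamma^k)\le\vol(\beta+\gamma)\le\kappa\,m(\beta+\gamma)\,(\alpha^\nu\cdot\gamma^k).
$$
\end{pro}

\begin{proof}
\noindent{\it Step 1: the upper bound.} Let $B\in\cN(\beta+\gamma)$. By \eqref{eq:rKT} with $P=\alpha$ and $Q=\omega$,
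\begin{equation}\label{eq:upper}
B^n\le\kappa\,(\alpha^\nu\cdot B^k)\,\frac{B^\nu\cdot\omega^k}{\alpha^\nu\cdot\omega^k}.
\end{equation}
Lemma \ref{lem:fiber} bounds the first intersection number by $\alpha^\nu\cdot\gamma^k$, and the quotient is at most $m(\beta+\gamma)$. We conclude by (V2).

\smallskip
\noindent{\it Step 2: the lower bound.} We may assume $b(\beta)>0$. Fix $s,\eta>0$ and $B\in\cN(\beta+\eta\omega)$, and set $B_s=B+s\omega$. Expanding $B_s^n$ and using Lemma \ref{lem:fiber}, we get
$$
B_s^n\ge\kappa\,s^k\,(B^\nu\cdot\omega^k),\qquad
\alpha^\nu\cdot B_s^k\le(s+\eta)^k\,(\alpha^\nu\cdot\omega^k).
$$
We now apply \eqref{eq:rKT} to $B_s$, with $P=\alpha$ and $Q=\gamma$. This yields
$$
B_s^\nu\cdot\gamma^k\ge\Big(\frac{s}{s+\eta}\Big)^k\,\frac{B^\nu\cdot\omega^k}{\alpha^\nu\cdot\omega^k}\,(\alpha^\nu\cdot\gamma^k).
$$
The nef class $B_s+\gamma$ is $\le\beta+\gamma+(s+\eta)\omega$, and $(B_s+\gamma)^n\ge\kappa\,(B_s^\nu\cdot\gamma^k)$. Taking the supremum over $B$, we obtain
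$$
\vol\big(\beta+\gamma+(s+\eta)\omega\big)\ge\kappa\,\Big(\frac{s}{s+\eta}\Big)^k\,b(\beta)\,(\alpha^\nu\cdot\gamma^k).
$$
We let $\eta\to0$ and then $s\to0$, using the continuity of the volume.
\end{proof}

\subsection{Normalized masses}

For a K\"ahler class $\gamma$ and $\beta\le C\alpha$ we write
$$
r_\gamma(\beta)=\frac{\vol(\beta+\gamma)}{\vol(\alpha+\gamma)} .
$$

\begin{cor}\label{cor:ratio}
We have
$$
\frac{b(\beta)}{m(\alpha+\gamma)}\le r_\gamma(\beta)\le m(\beta+\gamma).
$$
Thus $r_\gamma(\beta)\to b(\beta)$ as $\gamma\to0$, and $b(\beta)$ does not depend on $\omega$.
\end{cor}

\begin{proof}
Apply Proposition \ref{pro:sandwich} to $\beta$ and to $\alpha$. The factor $\alpha^\nu\cdot\gamma^k$ is positive and cancels in the quotient. Given $\eta>0$, we have $\gamma\le\eta\omega$ when $\gamma$ is small, hence $\limsup_{\gamma\to0}m(\beta+\gamma)\le b(\beta)$.
\end{proof}

This proves part (1) of Theorem A. In Section \ref{sec:delta} we will need a comparison between two scales which is uniform in $\beta$.

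\begin{lemma}\label{lem:scales}
Let $0<\eta<\e$ and let $\gamma\le\eta\omega$ be a K\"ahler class. For all $\beta\le C\alpha$,
$$
r_{\e\omega}(\beta)\ge\frac{(1-\eta/\e)^k}{m(\alpha+\e\omega)}\,r_\gamma(\beta).
$$
\end{lemma}

\begin{proof}
If $B\in\cN(\beta+\eta\omega)$, then $B+(\e-\eta)\omega\in\cN(\beta+\e\omega)$. Therefore
$$
\vol(\beta+\e\omega)\ge\kappa\,(\e-\eta)^k\,(\alpha^\nu\cdot\omega^k)\,m(\beta+\eta\omega).
$$
Corollary \ref{cor:ratio} gives $m(\beta+\eta\omega)\ge r_\gamma(\beta)$, and Proposition \ref{pro:sandwich} gives $\vol(\alpha+\e\omega)\le\kappa\,\e^k(\alpha^\nu\cdot\omega^k)\,m(\alpha+\e\omega)$. The lemma follows by taking the quotient.
\end{proof}

The function $b$ cannot be read off from the Monge-Amp\`ere masses of the currents in $\alpha$.

\begin{exa}
Let $X$ be the projectivization of the nonsplit extension of the trivial line bundle by itself over an elliptic curve, and let $Z$ be the section with trivial normal bundle. The class $\alpha$ of $Z$ is nef with $\nu=1$, and $[Z]$ is its only positive current \cite[Example 1.7]{DPS94}. This current has no non-pluripolar part. Nevertheless $b(\alpha-yZ)=1-y$ for $0\le y\le1$, by homogeneity.
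\end{exa}

\subsection{Arbitrary directions}

For any class $\gamma$ we set
$$
w(\gamma)=\sup\{\alpha^\nu\cdot G^k\ ;\ M\ge0,\ G\in\cN(\gamma+M\alpha)\}.
$$
If $\gamma\le K\omega$, then $w(\gamma)\le K^k(\alpha^\nu\cdot\omega^k)$ by Lemma \ref{lem:fiber}.

\begin{proof}[Proof of Theorem A (2)]
Assume $c\alpha\le\beta\le C\alpha$. If $B\in\cN(\beta+\e\gamma)$, then $\e^{-1}B\in\cN(\gamma+\e^{-1}C\alpha)$ and $B\le\beta+\e K\omega$. Hence \eqref{eq:upper} and (V2) give
$$
\vol(\beta+\e\gamma)\le\kappa\,\e^k\,w(\gamma)\,m(\beta+\e K\omega).
$$
The last factor tends to $b(\beta)$ as $\e\to0$.

Conversely, fix $M\ge0$ and $G\in\cN(\gamma+M\alpha)$. When $\e M<c$ we have $\beta+\e\gamma\ge(1-\e M/c)\beta+\e G$. Proposition \ref{pro:sandwich} thus gives
$$
\vol(\beta+\e\gamma)\ge\kappa\,(1-\e M/c)^\nu\,b(\beta)\,\e^k\,(\alpha^\nu\cdot G^k).
$$
We divide by $\e^k$, let $\e\to0$, and take the supremum over $M$ and $G$.
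\end{proof}

\section{The non-Archimedean Monge-Amp\`ere equation}\label{sec:NA}

\subsection{Divisorial measures}

We fix distinct divisorial valuations $v_1,\dots,v_\ell$ and a probability measure $\mu=\sum_i\mu_i\delta_{v_i}$ with all $\mu_i>0$. For $t\in\R^\ell$ we write $\mu\cdot t=\sum_i\mu_it_i$, and we set $\one=(1,\dots,1)$.

Write each nontrivial $v_i$ as $c_i\ord_{E_i}$, with all the $E_i$ on one model. For $a\in\R^\ell$ let
$$
D(a)=\bigvee_{v_i\ \text{nontrivial}}\frac{\max(a_i,0)}{c_i}\,E_i .
$$
For a K\"ahler class $\gamma$ we define
$$
W_\gamma(a)=r_\gamma(\alpha-D(a)),\qquad W_0(a)=b(\alpha-D(a)),
$$
with the convention that both vanish if some $v_i$ is trivial and $a_i>0$. For $\gamma$ K\"ahler or $\gamma=0$, set
\begin{equation}\label{eq:energy}
\cE_\gamma(t)=\int_{\R}\big(W_\gamma(\lambda\one-t)-1_{\{\lambda<0\}}\big)\,d\lambda .
\end{equation}
Finally, for $\gamma$ K\"ahler and $v$ a divisorial valuation, let
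$$
\f_{\gamma,t}(v)=\sup\{\lambda-v(T)\},
$$
where the supremum runs over all $\lambda\in\R$ and all closed positive currents $T\in\alpha+\gamma$ such that $v_i(T)\ge\lambda-t_i$ for every $i$.

In the non-Archimedean language, $\f_{\gamma,t}$ is the largest $(\alpha+\gamma)$-psh function which is $\le t_i$ at each $v_i$, and $\cE_\gamma(t)$ is its Monge-Amp\`ere energy. The equation $\MA(\f)=\mu$ is solved by maximizing the energy minus the integral against $\mu$. For divisorial measures this is a finite-dimensional problem; see \cite[Section 7]{BJ21}, \cite[Section 8.3]{MW25} and \cite{DR26}. We take this description as the definition, and use nothing else from that theory.

\begin{defi}\label{def:solution}
The \emph{normalized solution} of $\MA_{\alpha+\gamma}(\f)=\mu$ is $\f_\gamma=\f_{\gamma,t^\gamma}$, where $t^\gamma$ is the maximizer of $\cE_\gamma(t)-\mu\cdot t$ such that $\mu\cdot t^\gamma=0$.
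\end{defi}

The existence and uniqueness of $t^\gamma$ will follow from Proposition \ref{pro:unique}, together with those of $t^0$.

\begin{defi}
Let $L>0$. A function $W:\R^\ell\to[0,1]$ is \emph{$L$-admissible} if
\begin{enumerate}[(i)]
\item $W$ is nonincreasing in each variable, $W(a)=1$ if $\max_ia_i\le0$, and $W(a)=0$ if $\max_ia_i>L$;
\item $W(a\vee a')+W(a\wedge a')\ge W(a)+W(a')$ for all $a,a'$;
\item $W((1-s)a+sa')\ge W(a)^{1-s}W(a')^s$ for all $a,a'$ and $0<s<1$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:admissible}
Each $W_\gamma$ is $L$-admissible for some $L$. One value of $L$ works for $W_0$ and for all K\"ahler classes $\gamma\le\omega$. Moreover $W_\gamma\to W_0$ pointwise as $\gamma\to0$.
\end{lemma}

\begin{proof}
For (i), choose $L$ such that $\alpha+\gamma-Lv_i$ is not pseudoeffective for any nontrivial $v_i$. A value which works for $\gamma=\omega$ works for all $\gamma\le\omega$.

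We have $D(a\vee a')=D(a)\vee D(a')$ and $D(a\wedge a')\le D(a)\wedge D(a')$, so (ii) follows from Lemma \ref{lem:supermod}. In the remaining case, where $a_i>0$ or $a_i'>0$ for a trivial $v_i$, it follows from monotonicity. The coefficients of $D(a)$ are convex in $a$, so (iii) follows from (V1).

The convergence is Corollary \ref{cor:ratio}, and properties (i)--(iii) pass to pointwise limits.
\end{proof}

\subsection{Uniqueness of the maximizer}

We know nothing about the differentiability of the limit energy $\cE_0$. The following argument does not require it.

\begin{pro}\label{pro:unique}
Let $W$ be $L$-admissible and define $\cE$ from $W$ by \eqref{eq:energy}. Then $\cE$ is $1$-Lipschitz for the sup norm. The function $\cE(t)-\mu\cdot t$ has a maximizer, which is unique up to adding a multiple of $\one$ and satisfies
$$
\max_it_i-\min_it_i\le L/\min_i\mu_i .
$$
\end{pro}

\begin{proof}
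\noindent{\it Step 1: existence.} The function $\cE$ is nondecreasing and $\cE(t+c\one)=\cE(t)+c$, so it is $1$-Lipschitz. By (i), $\min_it_i\le\cE(t)\le\min_it_i+L$. Thus $\cE(0)\ge0$ and
$$
\cE(t)-\mu\cdot t\le L-(\min_i\mu_i)(\max_it_i-\min_it_i).
$$
This gives the existence of a maximizer and the stated bound.

\smallskip
\noindent{\it Step 2: reduction to two variables.} Integrating (ii), we get $\cE(t\vee t')+\cE(t\wedge t')\ge\cE(t)+\cE(t')$. The set of maximizers is therefore stable under $\vee$, and also under adding multiples of $\one$.

Assume by contradiction that $t,t'$ are maximizers and that $t'-t$ is not a multiple of $\one$. Let $d=\max_i(t_i'-t_i)$, let $I$ be the set of indices where $d$ is attained, and let $\eta=d-\max_{i\notin I}(t_i'-t_i)>0$. Let $\one_I$ be the indicator vector of $I$. For $0\le s\le\eta$, the vector
$$
t+s\one_I=t\vee\big(t'-(d-s)\one\big)
$$
is a maximizer. Setting $\mu_I=\sum_{i\in I}\mu_i\in\,]0,1[$, we obtain
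\begin{equation}\label{eq:affine}
\cE(t+s\one_I)=\cE(t)+s\mu_I,\qquad 0\le s\le\eta .
\end{equation}

For $(p,q)\in\R^2$, let $U_0(p,q)$ be the value of $W$ at the point with coordinates $p-t_i$ for $i\in I$ and $q-t_i$ for $i\notin I$. Set
$$
U(p,q)=\lim_{h\to0^+}U_0(p+h,q+h).
$$
The function $U$ is nonincreasing, right continuous, and satisfies (ii) and (iii) on $\R^2$. It equals $1$ when $p$ and $q$ are both very negative, and $0$ when one of them is large. Hence there is a compactly supported probability measure $\rho$ on $\R^2$, with coordinates $(x,y)$, such that
$$
U(p,q)=\rho(x>p,\ y>q).
$$

\smallskip
\noindent{\it Step 3: a gap in the support of $\rho$.} For fixed $s$ we have $U(\lambda-s,\lambda)=U_0(\lambda-s,\lambda)$ for all but countably many $\lambda$. Therefore
$$
\cE(t+s\one_I)=\int_{\R^2}\min(x+s,y)\,d\rho .
$$
The right derivative in $s$ of this integral is $\rho(y-x>s)$. By \eqref{eq:affine} it equals $\mu_I$ for $0\le s<\eta$. Thus $\rho=\rho_1+\rho_2$, where $\rho_1$ has mass $\mu_I>0$ and is carried by $\{y\ge x+\eta\}$, while $\rho_2$ has mass $1-\mu_I>0$ and is carried by $\{y\le x\}$. It follows that
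\begin{equation}\label{eq:split}
U(p,q)=\rho_1(x>p)+\rho_2(y>q)\qquad\text{whenever } p\le q\le p+\eta .
\end{equation}

\smallskip
\noindent{\it Step 4: conclusion.} Let $p_*$ be the maximum of $x$ on the support of $\rho_1$, and $q_*$ the maximum of $y$ on the support of $\rho_2$. We use the fact that a positive log-concave function on an interval, if constant on a nontrivial subinterval, attains its maximum there.

If $q_*>p_*$, fix $q$ with $p_*<q<\min(q_*,p_*+\eta)$. By \eqref{eq:split}, the function $U(\cdot,q)$ equals the positive constant $\rho_2(y>q)$ on $[p_*,q]$, and is strictly larger on $[q-\eta,p_*[$. This contradicts (iii).

If $q_*\le p_*$, fix $p$ with $q_*-\eta<p<q_*$. By \eqref{eq:split}, the function $U(p,\cdot)$ equals the positive constant $\rho_1(x>p)$ on $[q_*,p+\eta]$, and is strictly larger on $[p,q_*[$. This again contradicts (iii).
\end{proof}

\subsection{Convergence of solutions}

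\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:admissible} and dominated convergence, $\cE_\gamma\to\cE_0$ pointwise. These functions are $1$-Lipschitz, so the convergence is locally uniform. By Proposition \ref{pro:unique}, the vectors $t^\gamma$ remain bounded as $\gamma\to0$. Any cluster point maximizes $\cE_0(t)-\mu\cdot t$ and satisfies $\mu\cdot t=0$. The same proposition, applied to $W_0$, shows that there is only one such point $t^0$. Hence $t^\gamma\to t^0$.

Fix a divisorial valuation $v$. The number $\f_{\gamma,t}(v)$ is finite, and it is at least $\min_it_i$, as we see by taking for $T$ a K\"ahler form. It is nondecreasing in $t$ and increases by $c$ when $c\one$ is added to $t$, so it is $1$-Lipschitz in $t$. Adding a K\"ahler form to $T$ shows that $\f_{\gamma,t}\le\f_{\gamma',t}$ when $\gamma'-\gamma$ is K\"ahler.

Set $\f_0(v)=\inf_{\eta>0}\f_{\eta\omega,t^0}(v)$. Given $\eta>0$, the class $\eta\omega-\gamma$ is K\"ahler for all small $\gamma$. For each such $\gamma$, the class $\gamma-\eta'\omega$ is K\"ahler for some $\eta'>0$. Thus
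$$
\f_0(v)\le\f_{\gamma,t^0}(v)\le\f_{\eta\omega,t^0}(v),
$$
which shows that $\f_{\gamma,t^0}(v)\to\f_0(v)$. Since $|\f_\gamma(v)-\f_{\gamma,t^0}(v)|\le\max_i|t_i^\gamma-t_i^0|$, we conclude that $\f_\gamma(v)\to\f_0(v)$. The functions $\f_\gamma$ do not involve $\omega$, so neither does their limit.
\end{proof}

\section{Stability thresholds}\label{sec:delta}

In this section all valuations are divisorial and nontrivial. For a K\"ahler class $\gamma$ we set
$$
S_\gamma(v)=\int_0^\infty r_\gamma(\alpha-yv)\,dy,\qquad
\delta(\alpha+\gamma)=\inf_v\frac{A(v)}{S_\gamma(v)} .
$$
This is the usual stability threshold of the K\"ahler class $\alpha+\gamma$. We also set
$$
S_0(v)=\int_0^\infty b(\alpha-yv)\,dy,\qquad
\delta(\alpha)=\inf_v\frac{A(v)}{S_0(v)},
$$
where $A(v)/0=+\infty$. By Corollary \ref{cor:ratio} and dominated convergence, $S_\gamma(v)\to S_0(v)$ for each $v$. Therefore
\begin{equation}\label{eq:easy}
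\limsup_{\gamma\to0}\delta(\alpha+\gamma)\le\delta(\alpha).
\end{equation}
The opposite inequality is harder, because the valuations which almost compute $\delta(\alpha+\gamma)$ move with $\gamma$.

\subsection{Integrability exponents}

Fix K\"ahler forms $\omega_X\in\omega$ and $\theta\in\alpha+\omega$, and a smooth positive probability measure $dV$ on $X$. For $u\in\PSH(X,\theta)$, let $\lct(u)$ be the supremum of all $\lambda>0$ such that $e^{-\lambda u}\in L^1(dV)$. We use three standard facts.
\begin{enumerate}[(L1)]
\item $\lct(u)=\inf_vA(v)/v(u)$; see \cite[Section 4]{DK01} and \cite[Appendix B]{BBJ21}.
\item If $u_j\to u$ in $L^1$, then $\lct(u)\le\liminf_j\lct(u_j)$ \cite{DK01}.
\item There is $C_0>0$ such that $v(u)\le C_0A(v)$ for all $v$ and all $u\in\PSH(X,\theta)$. This follows from (L1) and Skoda's uniform integrability theorem.
\end{enumerate}
By (L3), $S_\gamma(v)\le C_0A(v)$ when $\gamma\le\omega$. In particular $\delta(\alpha)\ge1/C_0$.

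\begin{lemma}\label{lem:current}
Let $\xi$ be a K\"ahler class and $y\ge0$. If $0<V<\vol(\xi-yv)$, there is a positive current $T\in\xi$ with $v(T)\ge y$ and $T_{\ac}^n\ge V\,dV$ almost everywhere. Conversely, if such a current exists, then $\vol(\xi-yv)\ge V$.
\end{lemma}

\begin{proof}
Write $v=c\,\ord_E$ on a model $\pi:Y\to X$. Choose a smooth positive probability measure $dV_Y$ such that $\vol(\xi-yv)\,dV_Y\ge V\pi^*dV$. Let $T'\in\xi-yv$ be given by (V3), and take $T=\pi_*(T'+(y/c)[E])$. For the converse, $\pi^*T-(y/c)[E]$ is a positive current in $\xi-yv$ whose absolutely continuous part has mass at least $V$.
\end{proof}

\subsection{Convergence of the thresholds}

\begin{proof}[Proof of Theorem C]
Let $\delta_*=\liminf_{\gamma\to0}\delta(\alpha+\gamma)$. In view of \eqref{eq:easy}, it suffices to prove $\delta(\alpha)\le\delta_*$, and we may assume $\delta_*<+\infty$. Choose K\"ahler classes $\gamma_j\to0$, with $\gamma_j\le\omega$, and valuations $v_j$ such that
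$$
A(v_j)=1,\qquad S_{\gamma_j}(v_j)\longrightarrow s:=1/\delta_*>0 .
$$

\noindent{\it Step 1: passing to a fixed class.} Fix $0<\e<1$. We apply Lemma \ref{lem:scales} to $\beta=\alpha-yv_j$ and integrate in $y$. Letting $j\to+\infty$ and then $\eta\to0$, we get
\begin{equation}\label{eq:fixed}
\liminf_{j\to+\infty}S_{\e\omega}(v_j)\ge\frac{s}{m(\alpha+\e\omega)} .
\end{equation}

\noindent{\it Step 2: a limiting family of potentials.} Let $\tau_j$ be the supremum of $v_j(u)$ over $u\in\PSH(X,\theta)$. Then $S_{\gamma_j}(v_j)\le\tau_j\le C_0$. After extraction we may assume $\tau_j\to\tau_*\ge s$. For $0\le\tau<\tau_j$, set
$$
\psi^j_\tau=\Big(\sup\{u\in\PSH(X,\theta)\ ;\ u\le0,\ v_j(u)\ge\tau\}\Big)^* .
$$
This function is $\theta$-psh with supremum $0$, and $\psi^j_0=0$. By Choquet's lemma and the upper semicontinuity of Lelong numbers, $v_j(\psi^j_\tau)\ge\tau$. Taking convex combinations shows that $\psi^j_\tau$ is concave in $\tau$.

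Let $Q$ be the set of rational numbers in $[0,\tau_*[$. After a diagonal extraction, $\psi^j_\tau$ converges in $L^1$ to some $\psi_\tau\in\PSH(X,\theta)$ for each $\tau\in Q$. The family $(\psi_\tau)_{\tau\in Q}$ is concave and $\psi_0=0$. By (L1) we have $\lct(\psi^j_\tau)\le1/\tau$, hence by (L2)
\begin{equation}\label{eq:lct}
\lct(\psi_\tau)\le1/\tau,\qquad \tau\in Q,\ \tau>0 .
\end{equation}

\noindent{\it Step 3: a limiting valuation.} Fix a rational number $\tau_0\in\,]0,s[$ and $0<\sigma<1$. By \eqref{eq:lct} and (L1), there is a valuation $v$ such that
\begin{equation}\label{eq:x}
x:=v(\psi_{\tau_0})\ge\sigma\tau_0A(v)>0 .
\end{equation}
The function $\tau\mapsto v(\psi_\tau)$ is finite and convex on $Q$, and it vanishes at $0$. It therefore has a supporting line at $\tau_0$, whose slope is finite and at least $x/\tau_0$. Condition \eqref{eq:x} is invariant under rescaling $v$, so we may assume that this slope is $1$. Then $d:=\tau_0-x$ is nonnegative and
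\begin{equation}\label{eq:support}
v(\psi_\tau)\ge\tau-d\qquad\text{for all }\tau\in Q .
\end{equation}
Note that $v$ does not depend on $\e$.

\smallskip
\noindent{\it Step 4: comparison of volumes.} Fix $0<\e<1$ and set $\xi=\alpha+\e\omega$. We claim that
\begin{equation}\label{eq:claim}
\vol(\xi-yv)\ge\limsup_{j\to+\infty}\vol(\xi-\tau v_j)\qquad\text{if } y\ge0 \text{ and } \tau>y+d .
\end{equation}
The right-hand side is nonincreasing in $\tau$, so we may assume that $\tau$ is rational and different from $\tau_*$. If $\tau>\tau_*$, the right-hand side is $0$. Assume $\tau\in Q$, and let $V>0$ be smaller than the right-hand side.

Along a subsequence, Lemma \ref{lem:current} provides positive currents $T_j\in\xi$ with $v_j(T_j)\ge\tau$ and $(T_j)_{\ac}^n\ge V\,dV$. Write
$$
T_j+(1-\e)\omega_X=\theta+dd^cu_j,\qquad \sup_Xu_j=0 .
$$
Then $u_j\le\psi^j_\tau$. After a further extraction, $u_j$ converges in $L^1$ to some $u\le\psi_\tau$, and $T_j$ converges to a positive current $T\in\xi$. By \eqref{eq:support}, $v(T)=v(u)\ge\tau-d>y$. By (V4), $T_{\ac}^n\ge V\,dV$. The converse part of Lemma \ref{lem:current} gives $\vol(\xi-yv)\ge V$, which proves \eqref{eq:claim}.

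\smallskip
\noindent{\it Step 5: conclusion.} The functions $\tau\mapsto r_{\e\omega}(\alpha-\tau v_j)$ take values in $[0,1]$ and vanish for $\tau>C_0$. Fix $\eta>0$. We apply \eqref{eq:claim} with $\tau=y+d+\eta$, divide by $\vol(\xi)$, and integrate in $y$. Fatou's lemma and \eqref{eq:fixed} give
$$
S_{\e\omega}(v)\ge\limsup_{j\to+\infty}S_{\e\omega}(v_j)-d-\eta\ge\frac{s}{m(\alpha+\e\omega)}-d-\eta .
$$
We let $\eta\to0$ and $\e\to0$. Using $s>\tau_0$ and \eqref{eq:x}, we obtain
$$
S_0(v)\ge s-d\ge x\ge\sigma\tau_0A(v).
$$
Hence $\delta(\alpha)\le1/(\sigma\tau_0)$. Letting $\sigma\to1$ and $\tau_0\to s$ gives $\delta(\alpha)\le\delta_*$.
\end{proof}

\subsection{The Moser-Trudinger exponent}

Let $\xi$ be a K\"ahler class and $\theta_\xi\in\xi$ a K\"ahler form. Let $E$ be the Monge-Amp\`ere energy, normalized by $E(0)=0$ and $E(\f+c)=E(\f)+c$. The \emph{Moser-Trudinger exponent} of $\xi$ is the supremum of all $\lambda>0$ such that
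$$
\sup_\f\int_Xe^{-\lambda(\f-E(\f))}\,dV<+\infty,
$$
where $\f$ runs through the K\"ahler potentials of $\theta_\xi$.

\begin{cor}\label{cor:MT}
Assume that $X$ is projective and that $\alpha$ is the class of a nef $\R$-divisor. As the ample class $\gamma$ tends to $0$, the Moser-Trudinger exponent of $\alpha+\gamma$ converges to $\delta(\alpha)$. If $0<\lambda<\delta(\alpha)$ and $\gamma$ is small enough, the equation
$$
(\theta_{\alpha+\gamma}+dd^c\f)^n=e^{-\lambda\f}\,dV
$$
has a pluripotential solution.
\end{cor}

\begin{proof}
For an ample $\R$-divisor class $\xi$, the Moser-Trudinger exponent equals $\delta(\xi)$ by \cite[Theorem 2.2]{Zha24}. If $\delta(\lambda\xi)=\delta(\xi)/\lambda$ is larger than $1$, then \cite[Theorem 2.3]{Zha24}, applied to $\lambda\xi$, solves the equation in the class $\xi$. Both assertions thus follow from Theorem C.
\end{proof}

\end{document}
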